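\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\newcommand{\step}[2]{\medskip\noindent{\it Step #1. #2}\par\nobreak\smallskip}

\begin{document}

\title[Rigidity with singular flat conformal infinity]{A rigidity theorem for Poincar\'e--Einstein manifolds with singular flat conformal infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

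\begin{abstract}
Consider a complete Poincar\'e--Einstein manifold of dimension $d\ge4$ whose adapted metric has non-negative scalar curvature. We prove that it is hyperbolic space as soon as its boundary contains the complement in $\R^{d-1}$ of a compact set and a closed set of vanishing $(d-2)$-dimensional Hausdorff measure. Nothing is assumed about the rest of the boundary, and a lower Ricci bound can replace the Einstein equation. The exponent $d-2$ is optimal, and the sign condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of results}

Throughout, $(X^d,g^+)$ is a smooth, connected, complete Riemannian manifold, $d\ge4$, and $n=d-1$. It is called Poincar\'e--Einstein if $\Ric[g^+]=-ng^+$ and $g=\rho^2g^+$ extends to a boundary with defining function $\rho$. The conformal class induced on the boundary is the conformal infinity. If the compactification is compact and the conformal infinity is the round sphere, then $X$ is hyperbolic space \cite{Q,DJ,LQS}.

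Flat conformal infinities appear when a sequence of such manifolds is blown up at the boundary. For this reason the compactness theory of Chang and Ge \cite{CG4,CG} depends on a Liouville theorem. Their theorem is stated for the adapted metrics of Case and Chang \cite{CC}. Write $r=-\log\rho$, and mark operators of $g^+$ with the subscript $+$. We call $g=\rho^2g^+$ \emph{adapted of order $\gamma$} if
\begin{equation}\label{adapted}
\Delta_+r=n-\Big(\frac n2-\gamma\Big)\big(1-|\nabla_+r|^2\big).
\end{equation}
For $\gamma\ne n/2$ this says that $v=\rho^{n/2-\gamma}$ solves $-\Delta_+v=(n^2/4-\gamma^2)v$. The order used in \cite{CG} is $\gamma=3/2$, and $\gamma=n/2$ gives the Fefferman--Graham metric.

We ask how much of the flat boundary has to be known in order to recognize hyperbolic space.

\begin{defi}
Let $\rho>0$ be smooth on $X$. A non-empty open set $\Omega\subset\R^n$ is a \emph{flat boundary piece} of $g=\rho^2g^+$ if $X$ is the interior of a smooth manifold $\bar X$ with $\p\bar X=\Omega$ such that $\rho$ extends to a $C^3$ defining function on $\bar X$, and $g$ extends to a $C^2$ metric on $\bar X$ which induces the Euclidean metric on $\Omega$.
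\end{defi}

The metric $g$ need not be complete on $\bar X$. If $X$ has further boundary or further ends, they are left out of $\bar X$ and may be arbitrary. Our main result is the following.

\begin{theo}\label{main}
Let $\Ric[g^+]=-ng^+$, and let $g=\rho^2g^+$ be adapted of order $\gamma\ge1$. Assume:
\begin{enumerate}
\item the scalar curvature of $g$ is non-negative;
\item $\R^{d-1}\setminus\Lambda$ is a flat boundary piece of $g$, where $\Lambda$ is closed and $\HH^{d-2}(\Lambda\setminus B)=0$ for some ball $B$.
\end{enumerate}
Then $g^+$ is the hyperbolic metric, $g$ is the Euclidean metric of the upper half-space, and $\rho$ is the height function.
\end{theo}

In particular it suffices that the boundary be flat outside a compact set. Singular sets of any Hausdorff dimension less than $d-2$ are allowed in addition, and they may be unbounded.

Neither the Einstein equation nor \eqref{adapted} is needed as an equality. Put $a=(n-2)/2$ and consider the conditions
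\begin{equation}\label{H}
\Ric[g^+]\ge-ng^+,\qquad |\nabla_+r|\le1,\qquad \Delta_+r\ge n-a\big(1-|\nabla_+r|^2\big).
\end{equation}
Call a closed null set $E\subset\R^n$ \emph{removable} if $H^1(O\setminus E)=H^1(O)$ for every bounded open set $O$. Removable sets include the closed sets with $\HH^{n-1}(E)=0$, and also some sets of Hausdorff dimension $n$; see Section \ref{sob}.

\begin{theo}\label{general}
Assume \eqref{H}. Let $\R^n\setminus\Lambda$ be a flat boundary piece of $g=\rho^2g^+$, where $\Lambda$ is closed and $\Lambda\setminus B$ is removable for some open ball $B$. Then the conclusion of Theorem \ref{main} holds.
\end{theo}

These results should be compared with the following one.

\begin{atheorem}[{Chang--Ge \cite[Theorem 1.1]{CG}}]\label{A}
Let $g^+$ be a $C^{2,\alpha}$ Poincar\'e--Einstein metric in dimension $d\ge5$ whose adapted metric $g$ of order $3/2$ is complete, with boundary the Euclidean space $\R^{d-1}$. Assume:
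\begin{enumerate}
\item $R[g]\ge0$ and $|\mathrm{Rm}[g]|\le1$;
\item $\limsup_{q\to\infty}|\Ric[g]|(q)\,(1+\dist_g(q,O))^2<1/2$ for a fixed point $O$;
\item the interior and boundary injectivity radii of $g$ are positive.
\end{enumerate}
Then $g^+$ is hyperbolic and $g$ is flat.
\end{atheorem}

The defining function in \cite{CG} is $C^3$, and $g^+$ is complete there because $g$ is complete and $|d\rho|_g\le1$. So Theorem \ref{A} is contained in the case $\Lambda=\emptyset$ of Theorem \ref{main}, and of its hypotheses (1)--(3) only $R[g]\ge0$ remains. This condition is natural in blow-up arguments. It is scale invariant, and it holds on a compact manifold whose boundary metric has positive scalar curvature \cite{CC}.

Lee and Wang \cite{LW} proved a theorem of the same type under a smallness condition on the full curvature tensor. In dimension four, Mazurowski, Wang, Yao and Zhou \cite{MWYZ} and Loren \cite{Loren} recently removed the auxiliary hypotheses from the Liouville theorem of \cite{CG4}, including the sign condition. All these results require the whole of $\R^{d-1}$ in the boundary.

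Theorem \ref{main} is sharp in two respects, as we show in Section \ref{examples}. It fails for a set $\Lambda$ of locally finite $\HH^{d-2}$ measure, so the exponent $d-2$ is optimal. Without hypothesis (1) it fails already for $\Lambda=\R^{d-3}$. We do not settle whether (1) can be dropped for all sets of dimension less than $d-3$.

As in \cite{DJ,LQS,CG4,CG}, the distance from a point $p$ defines a function $\Psi_p$ on the boundary, which we study by means of volume comparison and the sharp Sobolev inequality. As in \cite{MWYZ}, the cut locus is handled by the distributional Laplacian comparison theorem. A differential inequality for $\Psi_p$ on $\R^n\setminus\Lambda$ does not suffice here, because $\Lambda$ can carry a flux. We therefore integrate over all of $X$, using $\nabla_+r$ as a calibration, in the spirit of \cite{Lee,HMR}. The unknown part of $X$ then contributes a term of no definite sign. The main new observation is that this term is non-negative after averaging over the base point $p$. To deal with the ball $B$ we move $p$ to infinity, and apply the Bianchi--Egnell inequality \cite{BE} and a local form of the splitting argument of Cai and Galloway \cite{CaiG}. No positive mass theorem is used.

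Section \ref{prelim} collects preliminary facts. Section \ref{proof} contains the proof of Theorem \ref{general}, and Section \ref{examples} the examples.

\section{Preliminaries}\label{prelim}

\subsection{Adapted metrics}

Put $\sigma=1-|\nabla_+r|^2=1-|d\rho|_g^2$. The conformal change formula for the Hessian is
\begin{equation}\label{hess}
\nabla_+^2r=(1-\sigma)g^+-dr\otimes dr-\rho^{-1}\nabla_g^2\rho .
\end{equation}
If $g^+$ is Einstein and \eqref{adapted} holds, then
\[
\rho^2R[g]=2n\Delta_+r-n(n+1)-n(n-1)|\nabla_+r|^2=n(2\gamma-1)\sigma .
\]
For $\gamma\ge1$ we have $n/2-\gamma\le a$, so $R[g]\ge0$ implies \eqref{H}. Thus Theorem \ref{main} follows from Theorem \ref{general}.

Until the end of Section \ref{proof} we assume \eqref{H}, and $\Omega$ is a flat boundary piece. The trace of \eqref{hess} gives $\Delta_+r=n(1-\sigma)-\rho\Delta_g\rho$. Comparing with \eqref{H}, we see that $\sigma=0$ on $\Omega$. Hence, near each compact subset of $\Omega$ and in the norm of $g^+$,
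\begin{equation}\label{hess2}
0\le\sigma\le C\rho,\qquad \nabla_+^2r=g^+-dr\otimes dr+O(\rho).
\end{equation}

\subsection{The distance function near the boundary}

The flow of $\nabla_g\rho/|d\rho|_g^2$ gives coordinates $(x,y)$ near $\Omega$, with $x=\rho$ and $y\in\Omega$. Over a compact subset of $\Omega$, for small $x$,
\begin{equation}\label{collar}
g=\frac{dx^2}{1-\sigma}+h_x,\qquad h_x=(1+O(x))|dy|^2,\qquad x\p_x=-\frac{\nabla_+r}{1-\sigma}.
\end{equation}
A \emph{box} at $y_0\in\Omega$ is a set $\CC=\{0<x<2\ell,\ |y-y_0|<2\ell\}$, where $\ell\le1/2$ is so small that these coordinates are defined on its closure and satisfy there
\[
dx^2+\tfrac14|dy|^2\le g\le4(dx^2+|dy|^2).
\]
Its \emph{center} is $o=(\ell,y_0)$. Distances refer to $g^+$, and $t_p=\dist(p,\cdot)$. Unless stated otherwise, constants may depend on the box but not on $p$.

\begin{lemm}\label{exit}
If $p=(x_p,y_p)$ with $x_p\le\ell$ and $|y_p-y_0|\le\ell$, then
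\[
\big|t_p(q)-\log(1/x_p)-\dist(o,q)\big|\le C\qquad\text{for all }q\in X\setminus\CC .
\]
\end{lemm}

\begin{proof}
By \eqref{collar}, $\dist(o,(x,y))\le\log(1/x)+C$ on the closure of $\CC$ in $X$. This gives the upper bound for $t_p(q)$.

Let $q'=(x',y')$ be the point where a minimizing geodesic from $p$ to $q$ first leaves $\CC$. On $\CC$ we have $g^+\ge x^{-2}(dx^2+\frac14|dy|^2)$. The function
\[
\psi=\log\frac{x^2+\frac14|y-y_p|^2}{x}
\]
is a Busemann function of the hyperbolic metric on the right, so $|\nabla_+\psi|\le1$. Since $\psi(p)=\log x_p$ and $\psi(q')\ge\log(\ell^2/4x')$, we get
$t_p(q')\ge\log(1/x_p)+\dist(o,q')-C$. Now add $\dist(q',q)$.
\end{proof}

Let $w_p=t_p-r$. Then $w_p\ge-r(p)$, because $r$ is $1$-Lipschitz. By \eqref{collar},
\begin{equation}\label{vert}
x\p_xw_p=\frac{1-\langle\nabla_+t_p,\nabla_+r\rangle-\sigma}{1-\sigma}\ge-Cx\qquad\text{a.e.}
\end{equation}
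So $w_p+Cx$ is non-decreasing in $x$, and $w_p$ is bounded near each compact subset of $\Omega$. We can therefore define
\[
f_p=e^{-aw_p},\qquad \Psi_p(y)=\lim_{x\to0}f_p(x,y)\in\big(0,\rho(p)^{-a}\big]\qquad(y\in\Omega).
\]

\begin{lemm}\label{uniform}
Every box $\CC$ at $y_0$ contains a box $\CC'$ at $y_0$ such that $|\p_xw_p|\le C$ a.e. on $\CC'$, for all $p\in X\setminus\CC$.
\end{lemm}

\begin{proof}
Let $c(s)$ be a unit speed minimizing geodesic from $q\in\CC'$ to $p$, and put $z=1+(r\circ c)'\in[0,2]$. By \eqref{vert} it suffices to prove $z(0)\le C\rho_0$, where $\rho_0=\rho(q)$. As long as $c$ stays in $\CC$, \eqref{hess2} gives
\[
z'\ge z(2-z)-C_1\rho,\qquad \rho'=(1-z)\rho .
\]
Suppose $z(0)\ge(2C_1+1)\rho_0$. While $z\le\frac12$ we have $(z-2C_1\rho)'\ge\frac32(z-2C_1\rho)$. Hence $z\ge\rho_0e^{3s/2}$, whereas $\rho\le\rho_0e^s$. So $z$ reaches $\frac12$ before $\rho$ or the $g$-length of $c$ exceeds $\rho_0^{1/3}$.

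If $C_1\rho\le\frac14$ and $\frac12\le z\le\frac32$, then $z'\ge\frac12$. For small $\rho_0$ it follows that after two more units of time $z\ge\frac32$, and that this persists. From then on $\rho$ decays exponentially. Thus $c$ has $g$-length $O(\rho_0^{1/3})$ for as long as it stays in $\CC$. If $\CC'$ is small, $c$ cannot leave $\CC$, which contradicts $p\notin\CC$.
\end{proof}

\subsection{Sobolev functions}\label{sob}

A closed set $E$ is removable if almost every line parallel to a coordinate axis misses it. This follows from the characterization of $H^1$ by absolute continuity on lines. It applies when $\HH^{n-1}(E)=0$. It also applies to $E=F^n$ for any closed null set $F\subset\R$, and such a product can have dimension $n$. If $E$ is removable and $O$ is a ball, then $O\setminus E$ is connected, since the indicator function of a component lies in $H^1(O)$.

Put $2^*=2n/(n-2)$, $v_n=2^{-n}\vol(\mathbb S^n)$ and $S=n(n-2)v_n^{2/n}$. Then $S$ is the sharp Sobolev constant of $\R^n$, and the extremals are the functions
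\[
\Phi(y)=A\big(\lambda^2+|y-z|^2\big)^{-a},\qquad A\in\R,\ \lambda>0,\ z\in\R^n .
\]
Bianchi and Egnell \cite{BE} proved that there is $c_n>0$ such that
\begin{equation}\label{BE}
\|\nabla u\|_2^2-S\|u\|_{2^*}^2\ge c_n\inf_\Phi\|\nabla(u-\Phi)\|_2^2
\end{equation}
for all $u\in L^{2^*}(\R^n)$ with $\nabla u\in L^2$.

\section{Liouville type rigidity result}\label{proof}

We first prove an energy inequality which holds on an arbitrary flat boundary piece. It has no boundary term on $\p\Omega$, although $\Psi_p$ satisfies no boundary condition there. For a box $\CC$ at $y_0$ and $\eps\le\ell/2$, put
\[
P_\eps=\{\eps<x<2\eps,\ |y-y_0|<\ell\}.
\]

\begin{theo}\label{energy}
For every sufficiently small $\eps$ there is $p\in P_\eps$ such that $\Psi_p\in H^1_{\rm loc}(\Omega)$ and
\[
\int_\Omega|\nabla\Psi_p|^2\,dy\le n(n-2)\int_\Omega\Psi_p^{2^*}dy,\qquad \int_\Omega\Psi_p^{2^*}dy\le v_n .
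\]
\end{theo}

\begin{proof}
For $0<\delta\le1$ define
\[
d\mu_{p,\delta}=\delta e^{-\delta t_p}\rho^n\,dV_+=\delta e^{-\delta t_p}\,\frac{dV_g}{\rho},\qquad e_p=|df_p|_g^2-n(n-2)f_p^{2^*}.
\]
In terms of $g^+$,
\begin{equation}\label{ep}
\rho^ne_p=a^2|\nabla_+t_p-\nabla_+r|^2e^{-(n-2)t_p}-n(n-2)e^{-nt_p}.
\end{equation}

\step{1}{For every $p\in X$,}
\begin{equation}\label{global}
\int_Xf_p^{2^*}d\mu_{p,\delta}\le v_n,\qquad \int_Xe_p\,d\mu_{p,\delta}\le C_n\delta .
\end{equation}

Write $t=t_p$. By Bishop's inequality, the first integral is at most
\[
\delta\vol(\mathbb S^n)\int_0^\infty e^{-(n+\delta)t}\sinh^nt\,dt\le v_n.
\]
Let $\varphi(t)=e^{-(2a+\delta)t}\chi(t)$, where $\chi\ge0$ is a non-increasing cutoff function with compact support. Test the distributional inequality $\Delta_+t\le n\coth t$ and the inequality $\Delta_+r\ge n-a\sigma$ against $\varphi(t)$, and subtract. This gives
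\[
\int_X(-\varphi')\big(1-\langle\nabla_+t,\nabla_+r\rangle\big)dV_+\le\int_X\varphi\,\big(n(\coth t-1)+a\sigma\big)dV_+ .
\]
We have $-\varphi'\ge2a\varphi$ and
\[
2\big(1-\langle\nabla_+t,\nabla_+r\rangle\big)=|\nabla_+t-\nabla_+r|^2+\sigma\ge0 .
\]
So the terms in $\sigma$ cancel. Multiplying by $a$ and letting $\chi\uparrow1$, we obtain
\[
a^2\int_X|\nabla_+t-\nabla_+r|^2e^{-(n-2+\delta)t}dV_+\le n(n-2)\int_X\frac{e^{-(n+\delta)t}}{1-e^{-2t}}\,dV_+ .
\]
By Bishop's inequality, $\int_Xe^{-(n+2)t}(1-e^{-2t})^{-1}dV_+\le C_n$. With \eqref{ep} this proves \eqref{global}.

\step{2}{If $\eps$ is small, then for all $q\in X\setminus\CC$ and all $\delta\in(0,1]$,}
\begin{equation}\label{positive}
\int_{P_\eps}e_p(q)\,e^{-\delta t_p(q)}\,dV_+(p)\ge0 .
\end{equation}

Put $L=\log(1/\eps)+\dist(o,q)$. By Lemma \ref{exit}, $|t_p(q)-L|\le C$ for all $p\in P_\eps$. If $p$ is not in the cut locus of $q$, then $-\nabla_+t_p(q)$ is the initial vector of the minimizing geodesic from $q$ to $p$.

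For $\lambda>0$, the unit vectors at $q$ within distance $\lambda$ of a given vector form a set of measure at most $C_n\lambda^n$. Bishop's inequality in polar coordinates centered at $q$ therefore gives
\[
\vol_+\big\{p\in P_\eps:\ |\nabla_+t_p(q)-\nabla_+r(q)|\le\lambda\big\}\le C\lambda^ne^{nL}.
\]
On the other hand $\vol_+(P_\eps)\ge c\eps^{-n}$. Take $\lambda=c'\eps^{-1}e^{-L}$ with $c'$ small. Then $|\nabla_+t_p(q)-\nabla_+r(q)|>\lambda$ on at least half of $P_\eps$. By \eqref{ep}, the integral in \eqref{positive} is at least
\[
\rho(q)^{-n}\vol_+(P_\eps)\,e^{-(n+\delta)L}\,(c''\eps^{-2}-C),
\]
where $c''>0$ and $C$ do not depend on $q$, $\eps$ or $\delta$. This proves \eqref{positive}.

\step{3}{Passage to the boundary.}

Let $K\Subset\Omega$ be open and contain the base of $\CC$. Let $U=\CC\cup\big((0,\tau)\times K\big)$ with $\tau$ small. We claim that for each $p$, as $\delta\to0$,
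\begin{equation}\label{limits}
\int_Uf_p^{2^*}d\mu_{p,\delta}\to\int_K\Psi_p^{2^*}dy,\qquad
\liminf\int_U|df_p|_g^2\,d\mu_{p,\delta}\ge\int_K|\nabla\Psi_p|^2dy ,
\end{equation}
where the last integral means $+\infty$ if $\Psi_p\notin H^1(K)$.

Indeed, the measures $\mu_{p,\delta}$ tend to zero on compact subsets of $X$. In the collar,
\[
d\mu_{p,\delta}=(1+O(x)+O(\delta))\,\delta x^{\delta-1}dx\,dy,
\]
and $\delta x^{\delta-1}dx$ tends to the unit mass at $x=0$. This gives the first limit. For $\tau'\le\tau$, the functions $\int_0^{\tau'}f_p(x,\cdot)\,\delta x^{\delta-1}dx$ converge boundedly to $\Psi_p$. Jensen's inequality and the lower semicontinuity of the Dirichlet integral give the second assertion up to a factor $1+O(\tau')$. Now let $\tau'\to0$.

By \eqref{global} and \eqref{limits}, $\int_\Omega\Psi_p^{2^*}\le v_n$ for all $p$. Integrate the second inequality of \eqref{global} over $p\in P_\eps$. By Fubini's theorem and \eqref{positive}, the contribution of $X\setminus U$ is non-negative. Hence
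\[
\int_{P_\eps}\int_Ue_p\,d\mu_{p,\delta}\,dV_+(p)\le C_n\delta\vol_+(P_\eps).
\]
The inner integral is at least $-n(n-2)v_n$, so Fatou's lemma applies as $\delta\to0$. Using \eqref{limits} and then letting $K\uparrow\Omega$, we find
\[
\int_{P_\eps}\Big(\int_\Omega|\nabla\Psi_p|^2dy-n(n-2)\int_\Omega\Psi_p^{2^*}dy\Big)dV_+(p)\le0 .
\]
So the integrand is non-positive for some $p$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{general}.}
Choose $R_0$ such that $\Lambda\setminus B_{R_0}$ is removable, where $B_{R_0}$ is centered at the origin. We work with the flat boundary piece $\Omega=\{|y|>R_0\}\setminus\Lambda$. For a radius $R>R_0$, to be fixed in Step 1, put
\[
\eta=2(R_0/R)^n,\qquad D=\{|y|>R\},\qquad \Omega'=D\setminus\Lambda .
\]

\step{1}{There are points $p_j$ and numbers $\kappa_j>0$ such that $\rho(p_j)\to0$, each box contains only finitely many $p_j$, and $\Psi_{p_j}/\kappa_j\to1$ in $L^{2^*}_{\rm loc}(\Omega')$.}

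Choose $y_j\in\Omega$ with $|y_j|\to\infty$, and a box at each $y_j$. Fix a large $j$. For small $\eps$ let $p=(x_p,y_p)\in P_\eps$ be given by Theorem \ref{energy}, and write $\Psi=\Psi_p$. Constants $C_j$ depend on $j$ but not on $\eps$. We have
\begin{equation}\label{bounds}
\Psi\le C_j\eps^a\ \text{ on }\Omega\cap B_R,\qquad \Psi\ge c_n\eps^{-a}\ \text{ on }B_\eps(y_p).
\end{equation}
The first bound follows from Lemma \ref{exit} and $r\le r(o)+\dist(o,\cdot)$. The second follows from \eqref{vert}, because $t_p(x_p,y)\le2$ when $|y-y_p|\le\eps$.

By removability, $\Psi$ is a Sobolev function on $\{|y|>R_0\}$. Let $\tilde\Psi$ be equal to $\Psi$ outside $B_R$, and to the harmonic function with the same trace inside $B_R$. Then
\begin{equation}\label{replace}
(1-\eta)\int_{B_R}|\nabla\tilde\Psi|^2\le\int_{B_R\setminus B_{R_0}}|\nabla\Psi|^2 .
\end{equation}
To see this, expand the trace in spherical harmonics. In degree $k\ge1$, the least energy in the annulus is attained with the Neumann condition on $\p B_{R_0}$. Its ratio to the energy of the harmonic extension to $B_R$ is
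\[
\frac{1-\vartheta}{1+\frac{k}{k+n-2}\vartheta}\ge1-2\vartheta\ge1-\eta,\qquad \vartheta=(R_0/R)^{2k+n-2}.
\]

Let $m=\int_\Omega\Psi^{2^*}$ and $\tilde m=\int_{\R^n}\tilde\Psi^{2^*}$. Theorem \ref{energy}, \eqref{replace} and \eqref{bounds} give
\begin{gather*}
\|\nabla\tilde\Psi\|_2^2\le n(n-2)m+\eta\int_{B_R}|\nabla\tilde\Psi|^2,\\
m\le\min\{v_n,\tilde m\}+C_j\eps^n\le v_n^{2/n}\tilde m^{2/2^*}+C_j\eps^n .
\end{gather*}
By \eqref{BE} there is an extremal $\Phi=A(\lambda^2+|y-z|^2)^{-a}$ with
\begin{equation}\label{close}
\|\nabla(\tilde\Psi-\Phi)\|_2^2\le C_n\eta\int_{B_R}|\nabla\tilde\Psi|^2+C_j\eps^n .
\end{equation}

We now locate $\Phi$. If $\eta\le\frac12$, then $\|\nabla\tilde\Psi\|_2\le C_n$, and so $\|\tilde\Psi-\Phi\|_{2^*}\le C_n\eta^{1/2}$ for small $\eps$. Apply the rescaling $u\mapsto\eps^au(y_p+\eps\,\cdot)$, which preserves the $L^{2^*}$ norm. By \eqref{bounds}, the rescaled $\tilde\Psi$ is at least $c_n$ on the unit ball.

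Consider a bounded sequence of extremals whose parameters leave every compact subset of $\{A>0,\lambda>0,z\in\R^n\}$. It has a subsequence which is non-positive or tends to zero almost everywhere. By Fatou's lemma, it stays at a definite distance from all functions that are at least $c_n$ on the unit ball. So if $\eta$ is small in terms of $n$, the parameters of the rescaled $\Phi$ lie in a fixed compact set. That is,
\[
c_n\eps^a\le A\le C_n\eps^a,\qquad \lambda+|z-y_p|\le C_n\eps .
\]
Fix $R$ so large that this holds and that $C_n\eta\le\frac14$ in \eqref{close}. This choice is independent of $j$.

Put $\kappa=\Phi(0)$. Then $\kappa\ge c_n\eps^a|y_j|^{2-n}$, and $|\nabla\Phi|\le C_n\kappa/|y_j|$ for $|y|\le|y_j|/4$. Insert $|\nabla\tilde\Psi|^2\le2|\nabla(\tilde\Psi-\Phi)|^2+2|\nabla\Phi|^2$ in \eqref{close} and absorb the first term:
\[
\|\nabla(\tilde\Psi-\Phi)\|_2^2\le C_nR^n\kappa^2|y_j|^{-2}+C_j\eps^n .
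\]
Since $\kappa^2$ is bounded below by a multiple of $\eps^{n-2}$, we can choose $\eps\le1/j$ with $C_j\eps^n\le\kappa^2|y_j|^{-2}$. Call the resulting point and constant $p_j$ and $\kappa_j$. Then $\|\tilde\Psi-\Phi\|_{2^*}/\kappa_j\to0$, and $\Phi/\kappa_j\to1$ locally uniformly. Boxes with disjoint bases are disjoint, so the claim follows.

\step{2}{There is a $1$-Lipschitz function $b$ on $X$ with the following properties.}
\begin{enumerate}
\item[(i)] $\Delta_+b\le n$ in the sense of distributions.
\item[(ii)] Every point is the origin of a ray along which $b$ decreases at unit speed.
\item[(iii)] $|b-r|\le C\rho$ near each point of $\Omega'$.
\end{enumerate}

Put $b_j=t_{p_j}+a^{-1}\log\kappa_j$. The boundary values of $b_j-r$ are $-a^{-1}\log(\Psi_{p_j}/\kappa_j)$. Along a subsequence they tend to zero almost everywhere on $\Omega'$. By Lemma \ref{uniform}, a further subsequence of $b_j$ converges locally uniformly on $X$ to a function $b$ satisfying (iii). Since $\rho(p_j)\to0$, the points $p_j$ leave every compact set. So (i) follows from Laplacian comparison, and the rays in (ii) are limits of minimizing geodesics to $p_j$.

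\step{3}{Near each $y_0\in\Omega'$, the function $b$ is smooth and $\nabla_+^2b=g^+-db\otimes db$.}

Take a box $\CC$ at $y_0$ on whose closure (iii) holds. We first estimate the mean curvature $H$ of the level sets of $r$, with respect to $\nu=\nabla_+r/|\nabla_+r|$. By \eqref{collar}, $\nabla_+^2r(\nu,\nu)=\frac12x\p_x\sigma$. Hence, by \eqref{H}, for small $x$,
\[
H=\frac{\Delta_+r-\frac12x\p_x\sigma}{\sqrt{1-\sigma}}
\ge\Big(n-a\sigma-\frac x2\p_x\sigma\Big)\Big(1+\frac\sigma2\Big)
\ge n+\sigma-\frac x2\p_x\sigma-Cx\sigma .
\]
The function $\sigma$ is $C^2$ up to the boundary and vanishes there, and $\sigma_1=\p_x\sigma|_{x=0}\ge0$. Taylor's formula gives $\sigma-\frac x2\p_x\sigma=\frac12\sigma_1x+o(x^2)$ and $x\sigma=\sigma_1x^2+O(x^3)$. Therefore
\begin{equation}\label{mean}
H\ge n-o(x^2)\qquad\text{uniformly on }\CC .
\end{equation}

For large $T$ and small $\tau$ define
\begin{gather*}
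K_T=\{0<x\le e^{-T},\ |y-y_0|\le2\ell\},\qquad r_T=T-\dist(\cdot,K_T),\\
N=\{0<x<5\tau,\ |y-y_0|<5\tau\}.
\end{gather*}
Let $q\in N\setminus K_T$. The vertical segment shows that $\dist(q,K_T)\le T+\log\tau+C$. By Lemma \ref{exit}, the distance from $q$ to the lateral face of $K_T$ is at least $T-\log\tau-C$. So for small $\tau$, every point of $K_T$ nearest to $q$ lies in the interior of the top face $\{r=T\}$.

Along the normal geodesic from such a point, the mean curvature of the equidistant hypersurfaces satisfies
\begin{equation}\label{ric}
H'=|\mathrm{II}|^2+\Ric[g^+](\nu,\nu)\ge\frac{H^2}n-n\ge2(H-n),
\end{equation}
where $\mathrm{II}$ is their second fundamental form. The geodesic has length at most $T+C$, and initially $H\ge n-o(e^{-2T})$ by \eqref{mean}. By the usual comparison argument, $\Delta_+r_T\ge n-o(1)$ on $N\setminus K_T$ in the sense of distributions. Also $b\ge r_T-o(1)$ there, because $b=T+o(1)$ on the top face.

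Next follow a ray as in (ii) from $(e^{-T},y_0)$ for the time $T+\log\tau$, and call the endpoint $q_T$. By (iii), $\rho$ is within a factor $2$ of $e^{s-T}$ at time $s$. So this segment has $g$-length at most $2\tau$, and $q_T$ lies in the compact set $\{\tau/2\le x\le2\tau,\ |y-y_0|\le4\tau\}\subset N$. Moreover $r_T(q_T)\ge-\log\tau=b(q_T)-o(1)$.

Let $\hat r$ be a subsequential limit of $r_T$ on $N$. Then $b-\hat r$ is non-negative and superharmonic, and it vanishes at a point of $N$. By the strong minimum principle $b=\hat r$ on $N$. Hence $\Delta_+b=n$ on $N$, so $b$ is smooth there, and $|\nabla_+b|=1$ by (ii). Bochner's formula gives $|\nabla_+^2b|^2\le n$. Since $\nabla_+^2b$ has trace $n$ and annihilates $\nabla_+b$, the claim follows.

\step{4}{Equip $(0,\infty)\times\R^n$ with the metric $\xi^{-2}(d\xi^2+|dy|^2)$. There is an injective local isometry $\iota:(0,\infty)\times\Omega'\to X$ such that $b\circ\iota=-\log\xi$ and $\iota(\xi,y)\to y$ as $\xi\to0$.}

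On $N$ put $\xi=e^{-b}$ and $\tilde g=\xi^2g^+$. By Step 3 and \eqref{hess} applied to $\xi$, the field $\nabla_{\tilde g}\xi$ is a parallel unit vector field. So $\tilde g$ is locally a product. By (iii), $\tilde g$ extends continuously to the boundary, where it equals $g$.

For $y$ near $y_0$ and $s$ small, move the point $(x,y)$ along this field up to the level $\{\xi=s\}$. This projection does not increase $\tilde g$-lengths, so the image has a limit $\iota(s,y)$ as $x\to0$. The definition does not depend on $y_0$. The curve $s\mapsto\iota(s,y)$ is a gradient line of $\xi$ which tends to $y$ as $s\to0$.

Projecting the segments $\{x\}\times[y,y']$ shows that the $\tilde g$-distance from $\iota(s,y)$ to $\iota(s,y')$ within the level set is at most $|y-y'|$. Conversely, a short curve joining these points in the level set keeps its length when it flows down to the boundary. So its length is at least $|y-y'|$. Thus $\iota(s,\cdot)$ preserves distances near $y_0$. By invariance of domain and the Myers--Steenbrink theorem, it is a smooth isometry onto an open subset of the level set. Hence $\iota$ is a local isometry for small $\xi$.

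Where $b$ is smooth, the ray in (ii) must start in the direction $-\nabla_+b$. So each curve $\iota(\cdot,y)$ extends to a complete $g^+$-geodesic on which $b=-\log\xi$, $0<\xi<\infty$. This defines $\iota$ for all $\xi$. Since $b$ is $1$-Lipschitz, two such geodesics cannot meet, and they realize the distance to the level sets of $b$ from which they start. In particular they have no focal points.

Along them \eqref{ric} holds, with $H=n$ initially. If $H>n$ somewhere, $H$ would blow up in finite time. So $H\equiv n$, equality holds in \eqref{ric}, and $\mathrm{II}$ is the identity. This proves the claim.

\step{5}{The map $\iota$ extends to a local isometry on $(0,\infty)\times D$.}

For $q\in X$ and $M>0$, the function $\min\{M,\dist(q,\iota(\xi,\cdot))\}$ has gradient at most $1/\xi$ on $\Omega'$. By removability it is $(1/\xi)$-Lipschitz on the intersection of $\Omega'$ with any ball in $D$. Hence $\iota$ has a locally Lipschitz extension to $(0,\infty)\times D$. The differential of the extension is an isometry almost everywhere, so the extension does not increase lengths.

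Let $\beta\subset(0,\infty)\times D$ be a hyperbolic ball. It is mapped into a ball of $X$ with the same radius, injectively and isometrically off a null set. So that ball has at least the volume of $\beta$. By the equality case of Bishop's inequality, it is isometric to $\beta$. The set $\beta\setminus((0,\infty)\times\Lambda)$ is connected and dense in $\beta$. Therefore $\iota$ coincides on $\beta$ with a single isometry.

\step{6}{We have $\rho\circ\iota=\xi$.}

Put $u=(\rho\circ\iota/\xi)^a$ on $(0,\infty)\times D$. Since $|\nabla_+r|\le1$, we have $\p_\xi u\le0$, and $\log u$ is locally $2a$-Lipschitz for the hyperbolic metric. By (iii), $u(\xi,y)\to1$ as $\xi\to0$ for $y\in\Omega'$. Hence $u\le1$.

The last inequality of \eqref{H} is equivalent to $\Delta_+\rho^a\le-a(n-a)\rho^a$. In terms of the Euclidean Laplacian in $(\xi,y)$, it reads
\[
\Delta u\le\xi^{-1}\p_\xi u\le0 .
\]
So $\tilde u=\min\{1,\,u+(2R/|y|)^{n-2}\}$, extended by $1$ for $|y|\le R$, is a bounded superharmonic function on the half-space. It dominates the Poisson integral of its values on any horizontal hyperplane, and these values tend to $1$ almost everywhere as $\xi\to0$. Thus $\tilde u\equiv1$, that is,
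\[
u\ge1-(2R/|y|)^{n-2}.
\]
Fix $y\in D$. As $\xi\to\infty$, the horizontal segment from $(\xi,y)$ to $(\xi,\xi^{1/2}y)$ has hyperbolic length tending to zero. Hence $u(\xi,y)\to1$. Since $u\le1$ and $\p_\xi u\le0$, we conclude that $u\equiv1$.

\step{7}{Conclusion.}

Fix $y\in\Omega'$ and put $q_s=\iota(e^s,y)$, so that $r(q_s)=-s$. The Busemann function $b'=\lim_{s\to\infty}(\dist(\cdot,q_s)-s)$ satisfies $b'\ge r$ on $X$, with equality at $q_0$. It also satisfies $\Delta_+b'\le n$ and $|\nabla_+b'|=1$ almost everywhere. By \eqref{H},
\[
\Delta_+(b'-r)\le a\big(1-|\nabla_+r|^2\big)=a\big\langle\nabla_+(b'-r),\nabla_+(b'+r)\big\rangle
\]
in the weak sense. The strong minimum principle \cite[Theorem 8.19]{GT} gives $b'=r$. So $|\nabla_+r|=1$ and $\Delta_+r=n$ on all of $X$. As in Step 3, $\nabla_+^2r=g^+-dr\otimes dr$.

Since $g^+$ is complete, $X=\R\times Y$ and $g^+=dr^2+e^{2r}k$, where $(Y,k)$ is complete and connected. The bound $\Ric[g^+]\ge-ng^+$ gives $\Ric[k]\ge0$. The map $\iota(1,\cdot):D\to Y=\{r=0\}$ is a local isometry which is injective off a null set. So $Y$ has asymptotic volume ratio at least $1$, and $Y=\R^n$ by the Bishop--Gromov theorem. Hence $g=d\rho^2+|dy|^2$ on $(0,\infty)\times\R^n$. \qed

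\section{Sharpness of the hypotheses}\label{examples}

Both examples belong to a classical family of Einstein metrics \cite{Bir,HM}. Let $(F^{n-1},g_F)$ have constant curvature $k$, and put
\[
g^+=\frac{ds^2}{V}+V\,d\theta^2+s^2g_F,\qquad V=s^2+k-\mu s^{2-n}.
\]
Then $\Ric[g^+]=-ng^+$. The curvature of the $(s,\theta)$-plane is $-V''/2$, so $g^+$ is not hyperbolic when $\mu\ne0$. A direct computation gives $\Delta_+\log s=n+k(n-2)s^{-2}$.

\begin{exam}[The exponent $d-2$ is optimal]
Take $F=\R^{n-1}$, $\mu=1$, $s\ge1$, and let $\theta$ have period $4\pi/n$. This is the AdS soliton, a smooth complete metric on $\R^2\times\R^{n-1}$. For $\rho=1/s$ we have
\[
\Delta_+r=n,\qquad |\nabla_+r|^2=1-s^{-n}.
\]
So $g$ is adapted of order $n/2$ and has positive scalar curvature in $X$. It is smooth up to the boundary, which is the flat cylinder $\mathbb S^1\times\R^{n-1}$.

This cylinder contains infinitely many disjoint open cubes of side $1/n$. Their union is isometric to $\R^n\setminus\Lambda$, where $\Lambda$ is a grid of hyperplanes. Thus $\R^n\setminus\Lambda$ is a (disconnected) flat boundary piece, and $\HH^{d-2}$ is locally finite on $\Lambda$. Hence in Theorem \ref{main} ``zero measure'' cannot be weakened to ``locally finite measure'', and no larger exponent is possible.
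\end{exam}

\begin{exam}[The sign condition is necessary]
Let $F$ be hyperbolic space, with $g_F=\tau^{-2}(d\tau^2+|dz|^2)$, $\tau>0$, $z\in\R^{n-2}$. Put
\[
s_0=\sqrt{(n-2)/n},\qquad \mu=-\tfrac2ns_0^{\,n-2}.
\]
Then $V$ has a double zero at $s_0$ and is positive for $s>s_0$. So $g^+$ is smooth and complete on $\{s>s_0\}$ for any period of $\theta$. Choose the period $2\pi$ and let $\rho=\tau/s$. The metric $g$ is smooth up to $\{1/s=0\}$, where it induces
\[
\tau^2d\theta^2+d\tau^2+|dz|^2 .
\]
This is the Euclidean metric of $\R^n\setminus\R^{n-2}$. Since $\Delta_+\log\tau=-(n-2)s^{-2}$, we have
\[
\Delta_+r=n,\qquad |\nabla_+r|^2=1+\tfrac2ns_0^{\,n-2}s^{-n}>1 .
\]
So all hypotheses of Theorem \ref{main} except (1) hold, with $\gamma=n/2$ and $\Lambda=\R^{d-3}$, but $g^+$ is not hyperbolic.
\end{exam}

\end{document}
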